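\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\ve{\varepsilon}
\def\ka{\kappa}
\def\la{\lambda}
\def\pd{\partial}
\def\cb{\bar{c}}
\def\Kh{\hat{K}}
\def\cB{{\cal B}}
\begin{document}

\begin{titlepage}
\vskip 2cm
\begin{center}
{\Large \bf Finite effective action of undressed mean fields for
${\cal N}=4$ super-Yang--Mills theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 20mm
\begin{abstract}
In the Landau gauge, the effective action of ${\cal N}=4$ super-Yang--Mills
theory is independent of the ultraviolet regularization only after the mean
fields have been dressed. Using the $R$-operation and the Slavnov--Taylor
identity, we show that the dressing can be dispensed with. We construct a gauge
for the component theory, invariant under Poincar\'e transformations,
dilatations and R-symmetry, in which the anomalous dimensions of the gluon,
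scalars, fermions and ghosts all vanish to all orders of perturbation theory.
It is the Landau condition for the gluon field shifted by colour currents
smeared with the heat kernel. It contains four parameters, whose leading values
are $-1,-\frac12,-\frac32,-\frac32$. If the gauge invariant couplings need no
counterterms, which is the premise of the dressed construction, then in this gauge
no counterterm of any kind is needed. The gauge condition is nonlocal. We show
that no local, renormalizable, covariant gauge condition on the same fields
has this property.
\vskip 1cm
\noindent Keywords: $R$-operation, Slavnov--Taylor identity, nonlocal gauge,
${\cal N}=4$ supersymmetry, finiteness.
\end{abstract}
\end{titlepage}

The Slavnov--Taylor (ST) identity \cite{ST} leaves room for two kinds of
ultraviolet divergences in a gauge theory: those of the gauge invariant couplings
and those of the normalization of the fields. In ${\cal N}=4$ super-Yang--Mills
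theory the first kind is absent. Cveti\v{c}, Kondrashuk and Schmidt \cite{CKS}
absorbed the second kind into dressing functions, and concluded that the kernels of
the effective action of the dressed mean fields do not depend on the
regularization scale. The dressing functions themselves still diverge. In this
Letter we remove these last divergences by a choice of gauge, keeping Lorentz
invariance and R-symmetry manifest. Four tools are needed: the ST identity,
the ghost equation, the $R$-operation and the renormalization group.

The vanishing of the $\beta$ function is known to all orders
\cite{beta,LC,BBS}. Less is known about Green functions of the elementary fields.
They are finite in the light-cone gauge \cite{LC}, which is nonlocal and breaks
Lorentz invariance. The background field method protects only the
background legs \cite{Abbott}. With ${\cal N}=1$ superfields the one-loop
propagators are finite in the Feynman gauge, while other values of the gauge
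parameter give off-shell infrared divergences \cite{Kovacs}, and the all-order
analysis of Ref.~\cite{KS} again concerns dressed fields. For the component
theory, the algebraic treatment of Ref.~\cite{BBS} retains the anomalous
dimensions of the fields. In linear covariant gauges these have been
calculated to three loops and do not vanish together \cite{Vel}. The dressed
construction was tested at two loops in Ref.~\cite{Lcc}. We know of no Lorentz
covariant gauge in which all Green functions of the component theory have been
shown to be finite.

Several ideas used below are borrowed. Choosing the gauge so as to remove
the renormalization of a fermion field is an old device in electrodynamics and
in Schwinger--Dyson equations \cite{nonlocal}. The smearing is the linearized
gradient flow, whose vertices have the same denominators as ours \cite{LW}.
Tuning parameters as series in the coupling, or in the regulator $\ve$, is the method
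by which finite ${\cal N}=1$ theories are built from their Yukawa couplings
\cite{Kaz}. What is new here is a nonlinear gauge condition that moves all the
anomalous dimensions independently and still requires only local counterterms.

We work in Euclidean space of dimension $d=4-2\ve$ with gauge group $SU(N)$. We write
$[X,Y]^a=f^{abc}X^bY^c$, $f^{acd}f^{bcd}=N\delta^{ab}$ and
$D_\mu=\pd_\mu+[A_\mu,\,\cdot\,]$. The fields are $\Phi^i=(A_\mu,\phi_I,\la)$,
where $\la$ is the sixteen-component spinor of the ten-dimensional theory. The
gauge invariant action is
\begin{equation}
S_{\rm inv}=\frac{1}{g^2}\int\Big(\tfrac14F_{\mu\nu}^2+\tfrac12(D_\mu\phi_I)^2
+\tfrac12\bar\la\gamma_\mu D_\mu\la+\sum_k v_kO_k\Big).
\end{equation}
The $O_k$ are all the Yukawa and quartic terms allowed by the global symmetries.
These are Poincar\'e invariance, colour, R-symmetry and parity, by which we mean the
reflection of one coordinate together with one scalar. We put
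$u=(g^2,v)$ and $a=g^2N/16\pi^2$.

Let $X^t=e^{t\Box}X$. Our gauge condition is $\pd_\mu(A_\mu+G_\mu)=0$, with
\begin{equation}
G_\mu=\int_0^\infty\! dt\,\Big(\ka_1[A^t_\nu,\pd_\mu A^t_\nu]
+\ka_2[\phi^t_I,\pd_\mu\phi^t_I]-\tfrac12\ka_3[\bar\la^t,\gamma_\mu\la^t]
+\ka_4[\phi^t_I,[A^t_\mu,\phi^t_I]]\Big).
\label{G}
\end{equation}
In momentum space the integral over $t$ divides each monomial by the sum
$p_1^2+p_2^2$, or $p_1^2+p_2^2+p_3^2$, of the squared momenta of its fields.
The condition contains no scale and respects all the global symmetries. Its
linear part is the Landau condition, so the free propagators are those of the Landau gauge.

The BRST operator $s$ acts on $\Phi$ as a gauge transformation with parameter
$c$, and $sc=-\frac12[c,c]$, $s\cb=b$, $sb=0$. To control the dependence on
the gauge we also set $s\ka_j=\xi_j$, where the $\xi_j$ are anticommuting constants
\cite{KSZ}. They are put to zero at the end. The action, with sources $K_i$ and $L$, is
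\begin{equation}
\Sigma=S_{\rm inv}+s\Big(\Psi+\int(K_i\Phi^i+Lc)\Big),\qquad
\Psi=\int\cb\,\pd_\mu(A_\mu+G_\mu).
\label{Sigma}
\end{equation}
The dimensions $\Delta$ are $1$ for $A$ and $\phi$, $\frac32$ for $\la$, $0$ for
$c,\ka,\xi$, $2$ for $\cb$ and $b$, $4-\Delta_i$ for $K_i$, and $4$ for $L$.
The ghost numbers are $1$ for $c$ and $\xi$, $-1$ for $\cb$ and $K_i$, and $-2$
for $L$. Suppressing signs due to Grassmann parity, the ST identity for the effective
action $\Gamma$ reads
\begin{equation}
\int\Big(\frac{\delta\Gamma}{\delta K_i}\frac{\delta\Gamma}{\delta\Phi^i}
+\frac{\delta\Gamma}{\delta L}\frac{\delta\Gamma}{\delta c}
+b\,\frac{\delta\Gamma}{\delta\cb}\Big)+\xi_j\frac{\pd\Gamma}{\pd\ka_j}=0.
\label{ST}
\end{equation}

We begin with the $Lcc$ vertex. Under a constant shift $c\to c+\omega$, the
variation $s\Phi$ changes by a rigid colour rotation of $\Phi$. Since $G_\mu$ is
colour covariant, the resulting change of $s\Psi$ is undone by shifting $b$ by a
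term $[\cb,\omega]$. What is left comes from the sources and is linear in $\Phi$
and $c$. Hence the ghost equation of the Landau gauge \cite{BPS} survives for every $\ka$:
\begin{equation}
\int\Big(\frac{\delta}{\delta c}+\Big[\cb,\frac{\delta}{\delta b}\Big]\Big)
(\Gamma-\Sigma)=0.
\label{ghost}
\end{equation}
By dimension and ghost number, the only local counterterms that could contain $L$
are of the form $Lcc$ and $\xi Lc$. Neither is invariant under the shift. So no
local counterterm contains $L$.

Next we state what is assumed about the regularization and the $\beta$ function.
\begin{itemize}
\item[(H1)] The regularization is dimensional and respects gauge invariance and
the global symmetries. We have in mind dimensional reduction \cite{Siegel}, in
which $I$ takes $10-d$ values.
\item[(H2)] In the Landau gauge with minimal subtraction, the $\beta$ functions of
$u$ vanish on a curve $v=v(a)$, where $v(0)$ are the supersymmetric values.
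\item[(H3)] In the Landau gauge, with supersymmetric values of $v$, the couplings
$u$ need no counterterms: $g_B^2=\mu^{2\ve}g^2$ and $v_B=v$.
\end{itemize}
An invariant regularization and the absence of coupling counterterms are the
premises of Ref.~\cite{CKS}. (H2) is the vanishing of the $\beta$ function
\cite{beta,LC,BBS}, and (H3) is a stronger form of it. We keep the two apart because
dimensional reduction may need finite corrections to maintain supersymmetry at high
orders \cite{AV}. The first part of our conclusion does not use (H3).

The $R$-operation does not require polynomial vertices. We use it in the
following form \cite{BPH}. Suppose that the integrand of every graph is a product
of factors $V(q)$, one for each line and one for each vertex, where $q$ denotes all
the momenta of that line or vertex. Suppose that for some $m>0$
\begin{equation}
|\pd^nV(q)|\le C_n\,(m+|q|)^{\deg V-n},\qquad n=0,1,2,\dots
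\label{bound}
\end{equation}
Then, after its subdivergences are subtracted, the pole part of a proper graph is a
polynomial in the external momenta, of the degree given by power counting.
Subtracting this polynomial makes the graph finite.

To apply this we temporarily add $m^2$ to every denominator. The limit $m\to0$ is
discussed below. The vertices $b\,\pd_\mu G_\mu$ then satisfy (\ref{bound}). Indeed,
$p_1^2+p_2^2+\dots$ is positive definite on the space of all independent momenta of
the vertex, so the vertex is homogeneous in $(q,m)$ and smooth away from the origin.
This is the reason for the choice (\ref{G}). A factor such as $1/(p_1+p_2)^2$ would not do.

The ghost vertices need one more step. In them one leg of $G_\mu$ is the
composite field $s\Phi$, whose two constituents can carry large momenta with a small
sum. We therefore make $s\Phi^i$ an independent field $Y^i$ by means of a multiplier $Q_i$,
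in the spirit of Ref.~\cite{AD}. The fields $Y^i$ and $Q_i$ have the quantum numbers of
$s\Phi^i$ and $K_i$. Let $\delta$ be the odd derivation with $\delta\Phi=Y$,
$\delta\cb=b$, $\delta\ka=\xi$. Including the counterterms that will turn out to
be necessary, the extended action is
\begin{equation}
\Sigma'=S_{\rm inv}[\Phi_B;u_B]+\delta\Big(\Psi_B+\int K_i\Phi^i\Big)
+(s-\delta)\int Q_{Bi}\Phi_B^i+s\int Lc,
\label{ext}
\end{equation}
where
\begin{equation}
\begin{gathered}
\Phi^i_B=z_i\Phi^i,\qquad
\Psi_B=\int\cb\,\pd_\mu\big(z_bz_AA_\mu+G_\mu[\Phi;\ka]\big),\\
z_iQ_{Bi}=w_iQ_i+w_0\,\pd_\mu\cb .
\end{gathered}
\label{bare}
\end{equation}
The term with $w_0$ is present for the gluon only. In the third term of
(\ref{ext}), $s$ and $\delta$ act on $\Phi_B$ alone, $s$ being the gauge
transformation of $\Phi_B$. At tree level $z_i=z_b=w_i=1$ and $w_0=0$. The
$z$'s may depend on $\ka$, and then $\delta$ acts on them too.

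Integration over $Q$ imposes $\delta\Phi_B=s\Phi_B$. It turns (\ref{ext}) into
an action of the form (\ref{Sigma}), with $s$ acting on the bare fields. The
constants $w$ drop out, and (\ref{ST}) and (\ref{ghost}) continue to hold. The effective
action $\Gamma$ is the value of the effective action $\Gamma'$ of (\ref{ext}) at its
stationary point in $Q$ and $Y$. At tree level this point is
\begin{equation}
Y^i=s\Phi^i,\qquad Q_i=\Kh_i\equiv K_i+\frac{\delta\Psi}{\delta\Phi^i}.
\label{stat}
\end{equation}

The Feynman rules of (\ref{ext}) have three useful properties. First, the nonlocal
vertices contain only elementary fields, so all factors obey (\ref{bound}). A
propagator between fields of dimensions $\Delta$ and $\Delta'$ has degree
$\Delta+\Delta'-4$, and a vertex has degree $4-\sum\Delta$. Hence the counterterms at
$m=0$ are local and of dimension four. Second, $K$ is a linear source for $Y$
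and enters no proper loop graph. Third, $b$ and $\cb$ enter the vertices, and hence
the counterterms, only through $\pd_\mu b$ and $\pd_\mu\cb$.

We now show by induction that the constants in (\ref{ext}) can be chosen so that
$\Gamma'$ is finite, with $u_B$ independent of $\ka$. Suppose that this has been done
by minimal subtraction through $n-1$ loops. The pole part $P'$ of $\Gamma'$ at $n$
loops is then local and polynomial in $\ka$. A monomial containing $Y$ must also contain
$Q$ or $\pd\cb$, to balance the ghost number. Dimension and the global symmetries
leave only $Q_iY^i$ and $\pd_\mu\cb\,Y_\mu$. Therefore
\begin{equation}
P'=P[\Phi,c,\cb,b,Q,L]+\int\big(y_iQ_i+y_0\,\pd_\mu\cb\big)(Y^i-s\Phi^i),
\label{Pprime}
\end{equation}
with constants $y_i$ and $y_0$, the latter again for the gluon only.

By (\ref{stat}), the $n$-loop pole part of $\Gamma$ is $P$ with $Q$ replaced by
$\Kh$. It does not contain $L$, by (\ref{ghost}), and it obeys the linearized ST
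identity $\cB P=0$. The change of variables $K\to\Kh$ is a canonical transformation
that removes $\Psi$ from this identity. In the new variables
\begin{equation}
\cB=\cB_0+\int b\,\frac{\delta}{\delta\cb}+\xi_j\frac{\pd}{\pd\ka_j},
\end{equation}
where $\cB_0$ is the usual local linearized ST operator. It acts on $\Phi,c,\Kh,L$
and involves neither $\cb,b$ nor $\ka,\xi$.

The anticommutator of $\cB$ with
$\int\cb\,\delta/\delta b+\ka_j\pd/\pd\xi_j$ counts the total degree in
$\cb,b,\ka,\xi$. So the part of $P$ of positive degree is $\cB$ applied to a local
functional, which depends on $\cb$ and $b$ only through their derivatives. To the part of
degree zero we apply the standard result \cite{BBH}: for a semisimple gauge group, a
local $\cB_0$-closed functional of ghost number zero and dimension four is a gauge
invariant functional of $\Phi$ plus $\cB_0$ applied to a local functional. Listing the
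invariant functionals of dimension four and ghost number $-1$, we obtain
\begin{equation}
P=I[\Phi]+\cB\int\Big(\sum_ix_i(\ka)\Kh_i\Phi^i+x_0(\ka)\,\cb\,\pd_\mu A_\mu
+x_c(\ka)Lc\Big),
\label{P}
\end{equation}
where $I$ is gauge invariant and independent of $\ka$. Since $P$ does not contain
$L$, $x_c=0$. By shifting $x_\phi$ and $x_\la$ by constants we may take $I$ to be a
combination of the derivatives $\pd S_{\rm inv}/\pd u$.

The term $I$ is cancelled by a $\ka$-independent change of $u_B$. The term with
$x_i$ is the variation of the action under a change of $z_i$ at fixed $z_bz_A$. The
term with $x_0$ is its variation under a change of $z_bz_A$. After these changes,
what remains of $P'$ has the form of the last term of (\ref{Pprime}), and is cancelled by
changing $w_i$ and $w_0$. This completes the induction. In particular, $u_B$ and the
$\beta$ functions of $u$ are those of the Landau gauge, $\ka=0$.

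From now on $\xi=0$. By (\ref{bare}), the renormalized action is just (\ref{Sigma})
written for $\Phi_B$, $K_{Bi}=K_i/z_i$, $(b,\cb)_B=z_b(b,\cb)$ and bare
parameters $\ka_B$ given by
\begin{equation}
\frac{\ka_1}{\ka_{B1}}=z_bz_A^2,\quad
\frac{\ka_2}{\ka_{B2}}=z_bz_\phi^2,\quad
\frac{\ka_3}{\ka_{B3}}=z_bz_\la^2,\quad
\frac{\ka_4}{\ka_{B4}}=z_bz_Az_\phi^2 .
\label{kB}
\end{equation}
The fields $c$ and $L$ are not renormalized. We write (\ref{kB}) as
$\ln(\ka_j/\ka_{Bj})=\sum_rn_{jr}\ln z_r$, with $r=A,\phi,\la,b$. The matrix $n$ is
invertible, since the ratio of the fourth relation to the second gives $z_A$, and the
first three then give $z_b,z_\phi,z_\la$.

Let $\eta_r=\mu\,d\ln z_r/d\mu$ at fixed bare parameters. The renormalization group
equation is
\begin{equation}
\Big(\mu\frac{\pd}{\pd\mu}+\beta\cdot\frac{\pd}{\pd u}
+\sum_{j,r}n_{jr}\eta_r\,\ka_j\frac{\pd}{\pd\ka_j}-\sum_r\eta_r\,{\cal C}_r\Big)\Gamma=0.
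\label{RG}
\end{equation}
Here ${\cal C}_i$ counts the legs $\Phi^i$ minus the legs $K_i$, and ${\cal C}_b$
counts the legs $b$ and $\cb$. Applied order by order to the kernels $AA$, $\phi\phi$,
$\la\la$ and $bA$, this equation shows that the $\eta_r$ have no poles. In minimal
subtraction they are therefore independent of $\ve$. Note that the running of $\ka$
stops as soon as the four $\eta_r$ vanish. We thus have four conditions for four parameters.

At one loop we write $z_r=1+\zeta_r\,a/\ve$. The symbol $\doteq$ will denote equality of
ultraviolet poles, so that $g^2N\int_kk^{-4}\doteq a/\ve$, where
$\int_k=\int d^dk/(2\pi)^d$. In the linear gauge with parameter $\alpha$ one has \cite{Vel}
\begin{equation}
\zeta_A=-\frac{3+\alpha}{4},\qquad \zeta_\phi=-\frac{1+\alpha}{2},\qquad
\zeta_\la=-\frac{3+\alpha}{2}.
\label{linear}
\end{equation}
By the Faddeev--Popov identity, a correlator of the fields $\Phi$ in our gauge equals the
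Landau gauge ($\alpha=0$) correlator of their gauge transforms that satisfy our condition. To lowest
order the parameter of this transformation is $\theta=-\Box^{-1}\pd_\mu G_\mu$, with
only the quadratic part of $G_\mu$ kept. The term $\pd_\mu\theta$ is longitudinal. So the
one-loop propagators of $\phi$, $\la$ and the transverse gluon change only through
$\Phi\to\Phi+[\Phi,\theta]$, with the outer $\Phi$ contracted with one field in $\theta$.
The integral diverges logarithmically. We may therefore take the contracted field to be hard
($h$), with momentum $k$, and neglect the momentum of the other, soft, field.

For bosons $X=A$ or $\phi$ we have $\pd_\mu[X_j,\pd_\mu X_j]=[X_j,\Box X_j]$, which
gives $\theta=\ka\,[X_j^h,X_j]/k^2$ with $\ka=\ka_1$ or $\ka_2$. The propagator is
$g^2\Pi_{ij}/k^2$, where $\Pi$ is the transverse projector for gluons and the unit
matrix for scalars. The colour factor of the double commutator is $-N$. Thus
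\begin{equation}
[X_i,\theta]\to-\ka\,g^2N\int_k\frac{\Pi_{ij}}{k^4}\,X_j
\doteq-\frac{a}{\ve}\times
\begin{cases}\frac34\ka_1A_i,\\ \ka_2\,\phi_i .\end{cases}
\label{bos}
\end{equation}
For the fermion, $\theta=-\ka_3[\pd_\mu\bar\la^h,\gamma_\mu\la]/k^4$. The propagator is
$g^2/(i\gamma\cdot k)$, so the contraction of $\la^h$ with $\pd_\mu\bar\la^h\gamma_\mu$
equals $-g^2$. Hence
\begin{equation}
[\la,\theta]\to-\ka_3\,g^2N\int_k\frac{1}{k^4}\,\la\doteq-\frac a\ve\,\ka_3\la .
\label{fer}
\end{equation}
The coefficients in (\ref{bos}) and (\ref{fer}) are to be added to (\ref{linear}) at $\alpha=0$.

The remaining constant $z_b$ is fixed by the $bA$ kernel, that is, by the pole of
$\langle G_\mu\rangle$ at first order in the mean field $A_\mu$. This divergence is also
logarithmic, so we may take $A_\mu$ constant. To first order, the scalar and fermion
propagators are then the free ones with $k$ replaced by $k-i\,{\rm ad}A$. The same is true
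of the gluon propagator in the gauge $D_\mu(A)A^h_\mu=0$. Passing to our gauge adds to it
only terms of the form $k_\nu$ times a transverse vector, and their transposes. These drop
out of the trace over Lorentz indices, so the gluon counts as three scalars.

Before division by the squared momenta, the loop integrands are as follows, the first
two being given per real scalar and the arrows denoting the average over directions of $k$:
\begin{align*}
[\phi,\pd_\mu\phi]:&\quad -2g^2N\,\frac{k_\mu\,k\cdot A}{k^4}
\;\to\;-\frac{g^2N}{2k^2}A_\mu,\\
[\phi,[A_\mu,\phi]]:&\quad \frac{g^2N}{k^2}A_\mu,\\
-\tfrac12[\bar\la,\gamma_\mu\la]:&\quad
-8g^2N\,A_\nu\frac{\pd}{\pd k_\nu}\frac{k_\mu}{k^2}\;\to\;-\frac{4g^2N}{k^2}A_\mu .
\end{align*}
The integral over $t$ multiplies each by $1/(2k^2)$. With six scalars we find
\begin{equation}
\langle G_\mu\rangle\doteq\frac a\ve
\Big(-\tfrac34\ka_1-\tfrac32\ka_2-2\ka_3+3\ka_4\Big)A_\mu,
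\label{Gpole}
\end{equation}
and this must be cancelled by $(z_bz_A-1)A_\mu$. Altogether,
\begin{equation}
\begin{gathered}
\zeta_A=-\tfrac34(1+\ka_1),\qquad \zeta_\phi=-\tfrac12-\ka_2,\qquad
\zeta_\la=-\tfrac32-\ka_3,\\
\zeta_b+\zeta_A=\tfrac34\ka_1+\tfrac32\ka_2+2\ka_3-3\ka_4 .
\end{gathered}
\label{zeta}
\end{equation}
This system is triangular. It has the form $\zeta=J(\ka-\ka^*)$, with an invertible matrix $J$ and
\begin{equation}
\ka^*=\Big(-1,\,-\tfrac12,\,-\tfrac32,\,-\tfrac32\Big).
\label{star}
\end{equation}

Two checks can be made. At $\ka_1=-1$ a hard gluon in a soft gluon background obeys
$\pd_\mu A^h_\mu+[A_\mu,A^h_\mu]=0$, which is the background Landau gauge. There
$\zeta_A$ must vanish together with the $\beta$ function \cite{Abbott}, and it does. Also, the ST
identity requires the pole of $\langle sG_\mu\rangle$ to be (\ref{Gpole}) with $A_\mu$
replaced by $\pd_\mu c$. For one real scalar the relevant tadpole is
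\[
-i\ka_2\,g^2N\,c(p)\int_k\frac{(2k+p)_\mu}{k^2\,[k^2+(k+p)^2]}
\doteq-\frac{\ka_2}{4}\,\frac a\ve\,ip_\mu c(p),
\]
which is one sixth of the $\ka_2$ term of (\ref{Gpole}), as it should be.

We pass to all orders. Assume (H2) and put $v=v(a)$. Then
\begin{equation}
\eta=-2a\big(J(\ka-\ka^*)+a\,\rho(a,\ka)\big),
\label{eta}
\end{equation}
where $\rho$ is a power series in $a$ with coefficients polynomial in $\ka$. The condition
$\eta=0$ is equivalent to
\begin{equation}
\ka=\ka^*-a\,J^{-1}\rho(a,\ka).
\label{fix}
\end{equation}
Iteration gives a unique formal solution $\ka(a)=\ka^*+O(a)$. In this gauge
Eq.~(\ref{RG}) reduces to $\mu\,\pd\Gamma/\pd\mu=0$.

The vanishing of $\eta$ does not by itself remove the poles of $z_r$. To do that we
assume (H3) and adapt the method of Ref.~\cite{Kaz}. At fixed bare parameters we now have
$\mu\,d/d\mu=-2\ve a\,d/da$, so
\begin{equation}
\ve\,\frac{d\ln z}{da}=J(\ka-\ka^*)+a\,\rho(a,\ka),\qquad
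\ln\frac{\ka}{\ka_B}=n\ln z,\qquad z\big|_{a=0}=1.
\label{ode}
\end{equation}
For any given $\ka_B$, these equations determine $z$ uniquely as a power series in $a$.
In general its coefficients have poles in $\ve$. We look for a $\ka_B$ for which they have none.
Eliminating $z$ gives
\begin{equation}
\ka=\ka^*+J^{-1}\Big(\ve\,n^{-1}\frac{\pd\ln\ka}{\pd a}-a\,\rho(a,\ka)\Big).
\label{slow}
\end{equation}
We solve this among formal power series in both $a$ and $\ve$ with constant term $\ka^*$.
No component of $\ka^*$ is zero, so $\pd\ln\ka_j/\pd a$ is again such a formal series.

Give $a$ weight one and $\ve$ weight two. Then multiplication by $a$ and the operator
$\ve\,\pd/\pd a$ each raise the weight by one. If two trial series agree below weight $w$, the
corresponding right-hand sides of (\ref{slow}) therefore agree below weight $w+1$. Hence
the iteration stabilizes in each weight and defines a unique solution $\ka(a,\ve)$. Put
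\begin{equation}
\ka_B(\ve)=\ka(0,\ve),\qquad \ln z=n^{-1}\ln\frac{\ka(a,\ve)}{\ka(0,\ve)} .
\label{sol}
\end{equation}
These functions satisfy (\ref{ode}). By uniqueness, they are the actual renormalization
constants for this choice of $\ka_B$, and they have no poles.

The bare effective action is the renormalized one, evaluated at $\ka(a,\ve)$ with the fields
rescaled by the $z_r$. So it has no poles either. At $\ve=0$, Eq.~(\ref{slow}) becomes
(\ref{fix}), and $\ka(a,0)=\ka(a)$. By (\ref{ode}), poles at $\ell$ loops are of order at most
$\ell$. Thus finiteness through $\ell$ loops needs only the terms of $\ka_B(\ve)$ up to $\ve^{\ell-1}$.

We still have to remove the infrared regulator $m$. At nonexceptional Euclidean momenta
the usual power counting \cite{IR} applies. The reason is that a nonlocal vertex is bounded
unless all its legs are soft, and in that case it scales with its degree, like any
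vertex of dimension four. The infrared degree of a region is then the sum of the dimensions
of the soft legs that leave the hard part of the graph. The total ghost number of these legs is zero,
so we may add the ghost number to each dimension. After this every field of (\ref{ext}) has
dimension at least one. The degree is positive, and the limit $m\to0$ exists. If one external
ghost has zero momentum, as in (\ref{ghost}), the sum is lowered by at most one. It remains
positive, since a proper graph has at least two such legs.

We have thus arrived at the main result of this Letter. {\it Assume (H1), and consider
${\cal N}=4$ super-Yang--Mills theory in the gauge (\ref{G}), at nonexceptional Euclidean momenta.

(i) If (H2) holds, there is a unique formal series $\ka(a)=\ka^*+O(a)$ for which all anomalous
dimensions of the fields vanish to all orders. The effective action is then independent of
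$\mu$. Each of its kernels, including those with ghosts and BRST sources, is a homogeneous
function of the momenta of the canonical degree $4-\sum\Delta$.

(ii) If (H3) holds, there is a formal series $\ka_B(\ve)=\ka^*+O(\ve)$, independent of the
coupling, such that the action (\ref{Sigma}) with $\ka=\ka_B(\ve)$ and with no counterterms gives
proper correlators that are finite at every order. Their limits at $\ve\to0$ are the
kernels of (i), up to finite constant factors.}

In particular, the exact two-point kernels are pure canonical powers of the momentum, so the
dressing functions of Ref.~\cite{CKS} reduce to finite constants. At leading order the gauge
condition is
\[
\pd_\mu A_\mu=\pd_\mu\int_0^\infty\! dt\,\Big([A^t_\nu,\pd_\mu A^t_\nu]
+\tfrac12[\phi^t_I,\pd_\mu\phi^t_I]-\tfrac34[\bar\la^t,\gamma_\mu\la^t]
+\tfrac32[\phi^t_I,[A^t_\mu,\phi^t_I]]\Big).
\]

The same cannot be achieved by a local gauge condition. The most general local gauge
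fermion of dimension four that is built from the same fields and respects the global symmetries is
\[
\int\cb^a\Big(\pd_\mu A^a_\mu+\tau_0b^a
+d^{abc}(\tau_1A^b_\mu A^c_\mu+\tau_2\phi^b_I\phi^c_I)+\tau_3f^{abc}\cb^bc^c\Big),
\]
where $\tau_0$ is proportional to $\alpha$ and $d^{abc}$ is the symmetric invariant tensor. The
terms with $\tau_1,\tau_2,\tau_3$ do not enter the one-loop fermion self-energy. Only $\tau_2$
can enter the scalar self-energy, and it does so in three graphs. The one with two $\tau_2$ vertices contains the free
$bb$ propagator, which is zero. The one with a $\tau_2$ vertex and a gauge vertex is proportional
to $d^{abc}f^{ebc}=0$. The ghost tadpole is scaleless. Hence (\ref{linear}) still holds for $\phi$
and $\la$, and $\zeta_\phi-\zeta_\la=1$ for all values of the parameters. In every such gauge at
least one of these two propagators diverges at one loop.

To summarize, the divergences that are left in the dressing functions of ${\cal N}=4$
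theory are unavoidable in local, renormalizable, covariant gauges of this kind, but they disappear in the covariant gauge
(\ref{G}). The gauge fixing term is BRST exact, so correlators of gauge invariant operators are
unchanged. The result is perturbative and Euclidean. We have proved that the higher coefficients of
$\ka(a)$ and $\ka_B(\ve)$ exist, but we have not calculated them. They follow from
(\ref{fix}) and (\ref{slow}) once $\rho$ is known. Finally, the kernels are exactly scale
invariant, but the gauge condition is not invariant under special conformal transformations, and we
do not claim that the kernels are.

\end{document}
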